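\documentclass[aps,prl,twocolumn,floatfix,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Os}[1]{\langle O_1^{#1}\rangle}
\newcommand{\Oo}[1]{\langle O_8^{#1}\rangle}
\newcommand{\ul}[1]{\underline{#1}}
\begin{document}
\title{$\bm{pp\to J/\psi+\Upsilon+X}$ at leading order:\\
a missing exchange term and a separate probe of each color-octet
matrix element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the nonrelativistic QCD formula for
$pp\to J/\psi+\Upsilon+X$, a sum of products of single-quarkonium matrix
elements, is incomplete already at its leading order $\alpha_s^4v^4$.
The channels $c\bar c_1({}^3S_1)+b\bar b_8({}^3S_1)$ and
$c\bar c_8({}^3S_1)+b\bar b_1({}^3S_1)$ interfere through a new
long-distance matrix element. We derive the coefficient of this exchange
term in closed form for arbitrary masses and kinematics. The term cannot be
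omitted, because the product formula leaves an uncanceled double infrared
pole at order $\alpha_s^6v_c^2v_b^2$. At low transverse momentum the
Cauchy--Schwarz inequality allows a correction of up to about 80\% of the
two channels. We then construct three angular moments of the decay muons
from which the exchange term can be eliminated exactly at this order. They
determine $\langle O_8^{J/\psi}({}^3S_1)\rangle$ and
$\langle O_8^{\Upsilon}({}^3S_1)\rangle$ separately, and they vanish for
independently produced unpolarized mesons.
\end{abstract}
\maketitle

Nonrelativistic QCD (NRQCD) factorization \cite{BBL} expresses a
quarkonium cross section through short-distance coefficients and
long-distance matrix elements, which are ordered by the heavy-quark
velocity $v$. The color-octet matrix elements must be fit to data, and
different fits disagree. This has motivated the study of final states with
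two quarkonia, for which one customarily assigns one matrix element to each
meson and multiplies the two.

Ko, Yu, and Lee \cite{KYL,KYL2} proposed $pp\to J/\psi+\Upsilon+X$ as a
probe of $\langle O_8^{J/\psi}({}^3S_1)\rangle$ and
$\langle O_8^{\Upsilon}({}^3S_1)\rangle$, since its color-singlet channel
opens only at order $\alpha_s^6$. Relativistic corrections were computed in
Ref.~\cite{Li}. Shao and Zhang \cite{SZ} evaluated all $S$- and $P$-wave
octet channels at order $\alpha_s^4$, the singlet channel at order
$\alpha_s^6$, and the electroweak and feeddown contributions. They found
that double parton scattering (DPS) probably dominates the rate. The
process has been measured by D0 \cite{D0} and LHCb \cite{LHCb}. All of these
calculations use the product formula. He, Kniehl, and Wang \cite{HKW}
discovered that this formula fails when two $P$-wave pairs share a soft
gluon, and they introduced two-pair operators to absorb the divergence. They
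inferred that $J/\psi+\Upsilon$ production is affected at next-to-leading
order in $\alpha_s$.

In this paper, we show that the product formula misses a term of the
\emph{leading} order, in channels that contain only $S$ waves. We compute
its coefficient, Eq.~(\ref{HX}), and prove that it is required,
Eq.~(\ref{pole}). As a consequence, the unpolarized rate is not fixed by the
two octet matrix elements. We recover the proposal of Ref.~\cite{KYL} in a
stronger form: Eqs.~(\ref{inv}) give each of the two matrix elements
separately, whatever the value of the new term.

We begin by identifying the leading channels and the corrected formula.
We next derive the polarized amplitudes and then the infrared divergence.
A numerical illustration, the angular moments, and a discussion of
backgrounds follow.

The conventional formula for direct production is
\begin{equation}
\label{old}
d\sigma=f_{i/p}\otimes f_{j/p}\otimes\sum_{n_1,n_2}
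d\hat\sigma_{n_1n_2}\langle O^{\psi}_{n_1}\rangle
\langle O^{\Upsilon}_{n_2}\rangle ,
\end{equation}
where $f_{i/p}$ is a parton distribution function (PDF) and $\psi$ stands
for $J/\psi$. We write $\Os{H}$ and $\Oo{H}$ for the singlet and octet
${}^3S_1$ matrix elements of Ref.~\cite{BBL}. We count $v_c\sim v_b\sim v$
and keep the relative velocity of the two mesons fixed as $v\to0$. Like the
works above, we assume that the long-distance dynamics separates from the
PDFs and the hard scattering, and we use the velocity-scaling rules and
heavy-quark spin symmetry. These assumptions are not needed for the
fixed-order result (\ref{pole}).

By color and charge conjugation, a $Q\bar Q_1({}^3S_1)$ pair couples to at
least three gluons, and the color factor for exactly three is $d^{abc}$.
An amplitude of order $g^4$ that contains such a pair has one vertex left.
The other pair must therefore come from a single virtual gluon, which at
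leading order in $v$ puts it in the state $Q\bar Q_8({}^3S_1)$, and the
initial state must be $gg$. The two resulting amplitudes are of order $v_b^2$
and $v_c^2$. An amplitude in which neither pair is a ${}^3S_1$ singlet is
of order $v^3$ or smaller. Hence the cross section of order
$\alpha_s^4v^4$ is the square of the sum of these two mixed amplitudes.

Equation~(\ref{old}) keeps the two squares and drops the cross term.
However, both amplitudes have the color structure $d^{a_1a_2a}$, where
$a_{1,2}$ label the incoming gluons and $a$ the octet pair. They also lead
to the same final state, because the soft gluons released in forming the
meson do not identify the flavor that emitted them. To make this explicit,
let $Y$ be a state of light particles and let $\bm e$ be the polarization
of the meson $H$. Spin symmetry allows us to define $F_H$ by
\begin{align}
\langle H|\psi^\dagger\sigma^i\chi|0\rangle&=e^{i*}\sqrt{\Os{H}/3},
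\nonumber\\
\langle H\,Y|\Phi^{aa'}\psi^\dagger\sigma^iT^{a'}\chi|0\rangle
&=e^{i*}\sqrt{\Os{H}/3}\;F_H^a(Y).
\label{F}
\end{align}
Here the heavy-quark fields refer to the rest frame of $H$, and $\Phi$ is
the gauge-completion Wilson line \cite{NQS}, taken to be the same for both
mesons. With the inner product
$(F,F')=\sum_{Y,a}F^{a*}(Y)F'^a(Y)$ we have
\begin{equation}
\label{xi}
\|F_H\|^2=\frac{\Oo{H}}{\Os{H}},\qquad
\xi\equiv\frac{{\rm Re}\,(F_\psi,F_\Upsilon)}
{\|F_\psi\|\,\|F_\Upsilon\|}.
\end{equation}
The overlap $\xi$ is the new long-distance quantity. It depends on the
relative motion of the mesons. If the sums over $Y$ are defined with a
common ultraviolet cutoff, the Cauchy--Schwarz inequality gives
$|\xi|\le1$.\footnote{Minimal subtraction need not preserve this
inequality. It is not used in Eqs.~(\ref{pole}) and (\ref{inv}).}

We work in the partonic center-of-momentum frame. The $\Upsilon$ moves
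along $+z$ with momentum $p$, and gluon 1 moves along
$(s_\theta,0,c_\theta)=(\sin\theta,0,\cos\theta)$. For $Q=c,b$, let
$M_Q=2m_Q$, $P_Q$, and $E_Q$ be the mass, momentum, and energy of the pair.
We define
\begin{gather}
C_Q=\cosh\gamma_Q=\frac{E_Q}{M_Q},\quad
S_Q=\sinh\gamma_Q=\frac{p}{M_Q},\nonumber\\
\gamma=\gamma_c+\gamma_b,\quad w=\cosh\gamma,\quad
\tau=s_\theta^2,\nonumber\\
\kappa=\cosh(\gamma_c-\gamma_b),\quad
\eta=\sinh(\gamma_c-\gamma_b),\nonumber\\
r_Q=\sqrt{\hat s}/M_Q,\quad n_Q=1+\tau S_Q^2,\nonumber\\
D_c=n_cE_b,\quad Z_c=1+M_bC_cC_b/M_c ,
\label{kin}
\end{gather}
and $D_b$, $Z_b$ follow from $c\leftrightarrow b$. The complete partonic
cross section of order $\alpha_s^4v^4$ is
\begin{align}
\frac{d\hat\sigma}{d\hat t}=K\bigg[&
\frac{H_c}{D_c^2}\Os{\psi}\Oo{\Upsilon}
+\frac{H_b}{D_b^2}\Oo{\psi}\Os{\Upsilon}\nonumber\\
&+\frac{2\xi H_X}{D_cD_b}
\sqrt{\Os{\psi}\Oo{\psi}\Os{\Upsilon}\Oo{\Upsilon}}\,\bigg],
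\label{new}
\end{align}
where $K=5\pi^3\alpha_s^4/(486\,\hat s^3M_cM_b)$ and
\begin{align}
H_c={}&4w^2-1+r_c^2(2-\tau)\big[C_b^2(2-\tau)+(1+\kappa^2)\tau\big]
\nonumber\\
&+\tau^2\big[Z_c^2+2S_c^2S_b^2-2r_cC_bS_cS_b\big],
\label{Hc}\\
H_X={}&4w^2-1+\tau^2\big[Z_cZ_b+2S_c^2S_b^2\big]\nonumber\\
&+r_cr_b\big[C_cC_b(2-\tau)^2-S_cS_b\tau^2\nonumber\\
&\qquad\quad+2\kappa\tau(2-\tau)\big].
\label{HX}
\end{align}
$H_b$ is $H_c$ with $c\leftrightarrow b$. The first line of
Eq.~(\ref{new}) is the known result \cite{KYL2,Li}, and the second line is
the exchange term. Because $C_cC_b>S_cS_b$ and $2-\tau\ge\tau$, we have
$H_X\ge3$ throughout phase space.

To derive Eq.~(\ref{new}), we first take the $c\bar c$ pair to be the
singlet. We reach both rest frames by boosts along $z$ and use real
Cartesian polarization vectors $\bm e$ for $\psi$ and $\bm e'$ for
$\Upsilon$. The charm line absorbs gluons with momenta $k_1$, $k_2$, and
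$k_3=-P_b$. Its $d^{abc}$ part obeys the Abelian Ward identity, so in the
$c\bar c$ rest frame we may remove the time component of all three
polarization vectors. Writing $k_l=(\omega_l,\bm k_l)$, we then have
\begin{align}
k_{1,2}&=\tfrac12\sqrt{\hat s}\,
(C_c\pm c_\theta S_c,\ \pm s_\theta,\ 0,\ S_c\pm c_\theta C_c),\nonumber\\
\bm e_l&=(\hat{\bm y}\times\hat{\bm k}_l+ih_l\hat{\bm y})/\sqrt2
\qquad(l=1,2),\nonumber\\
k_3&=-M_b(w,0,0,\sinh\gamma),\nonumber\\
\bm e_3&=(e'_x,e'_y,e'_z/w),
\end{align}
with helicities $h_l=\pm1$. The quark denominators
$\Delta_l=k_l^2-P_c\cdot k_l$ are $\Delta_{1,2}=-M_c\omega_{1,2}$ and
$\Delta_3=\sqrt{\hat s}E_b$.

In this gauge the Dirac equation reduces each propagator numerator,
together with its outer vertex, to a product of the slashed momentum and
polarization of that gluon. With the projectors of Ref.~\cite{Petrelli},
the six diagrams sum, up to a flavor-independent phase, to
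$g^3\sqrt{M_c/3}\,d^{a_1a_2a}R$, where
\begin{equation}
\label{R}
R=\sum_{(l,m,n)}
\frac{{\rm tr}\big[\ul e\,(\omega_l\omega_n\,\ul e_n\ul e_m\ul e_l
+\ul e_n\ul k_n\ul e_m\ul k_l\ul e_l)\big]}{4\Delta_l\Delta_n}.
\end{equation}
The sum runs over the permutations of $(1,2,3)$, and
$\ul a=\bm\sigma\cdot\bm a$. A permutation and its reverse contribute
equally. For $l=1,2$ we can use
$\ul k_l\ul e_l=-\ul e_l\ul k_l=h_l\omega_l\ul e_l$, which gives
\begin{align}
R={}&\frac{1-h_1h_2}{2M_c^2}\,{\rm tr}[\ul e\,\ul e_2\ul e_3\ul e_1]
\nonumber\\
&-\frac{1}{2M_c\Delta_3}\,{\rm tr}\big[\ul e\,\ul e_3
\{(\omega_3+h_1\ul k_3)\ul e_2\ul e_1\nonumber\\
&\hspace{7em}+(\omega_3+h_2\ul k_3)\ul e_1\ul e_2\}\big].
\label{R2}
\end{align}
We write the result as
$R=-2M_b\,e^iA^{ij}e'^j/(M_c\sqrt{\hat s}D_c)$. Reversing both helicities
replaces $A$ by its complex conjugate, so two cases suffice.

For $h_1=h_2=+1$ we have $\bm e_1\cdot\bm e_2=-1/n_c$, and
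Eq.~(\ref{R2}) yields
\begin{equation}
\label{A0}
A_0=\begin{pmatrix}w&i\sinh\gamma&0\\-i\sinh\gamma&w&0\\0&0&1
\end{pmatrix}.
\end{equation}
For $h_1=-h_2=+1$ we introduce $\bm\nu=(c_\theta,i,-s_\theta C_c)$, in terms
of which
\begin{gather}
\bm e_1\cdot\bm e_2=\tau S_c^2/n_c,\qquad
i\,\bm e_2\times\bm e_1=s_\theta S_c\,\bm\nu/n_c,\nonumber\\
e_1^ie_2^j+e_2^ie_1^j-\delta^{ij}\bm e_1\cdot\bm e_2=-\nu^i\nu^j/n_c .
\end{gather}
Taking the traces and using $C_c\sinh\gamma-wS_c=S_b$, we find
\begin{align}
e^iA_2^{ij}e'^j={}&r_cC_b(\bm e\cdot\bm\nu)(\bm e_3\cdot\bm\nu)
+\tau S_cS_b\,\bm e\cdot\bm e_3\nonumber\\
&+s_\theta S_c\sinh\gamma\,
(e_z\,\bm e_3\cdot\bm\nu-e_{3z}\,\bm e\cdot\bm\nu).
\end{align}
The identities $r_c=\sinh\gamma/S_b$ and
$C_c^2C_b\sinh\gamma+S_cS_b^2=w(S_cC_cC_b+S_b)$ reduce the components to
\begin{align}
A_2^{ij}&=r_cC_b\,\nu^i\nu^j+\tau S_cS_b\,\delta^{ij},&
A_2^{zz}&=\tau Z_c,\nonumber\\
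A_2^{zj}&=-s_\theta r_c\kappa\,\nu^j,&
A_2^{iz}&=-s_\theta r_c\,\nu^i,
\label{A2}
\end{align}
where now $i,j\in\{x,y\}$ and $(\nu^x,\nu^y)=(c_\theta,i)$.

A rotation by $\pi$ about the $y$ axis interchanges the directions of the
two pairs. It shows that the corresponding matrices for a singlet $b\bar b$
pair are
\begin{equation}
B_0=A_0,\qquad B_2=A_2^T\big|_{c\leftrightarrow b}.
\end{equation}
The virtual gluon and its conversion into the octet pair supply the factor
$\sqrt2\,g/M_Q^{3/2}$. The two hard amplitudes are therefore $A/D_c$ and
$B/D_b$ times the same flavor-symmetric factor
$g^4d^{a_1a_2a}[8/(3\hat sM_cM_b)]^{1/2}$. By Eq.~(\ref{F}), the amplitude
for $\psi+\Upsilon+Y$ is proportional to
\begin{equation}
\label{T}
\mathcal T_\lambda^{ij}=\frac{A_\lambda^{ij}}{D_c}F_\Upsilon
+\frac{B_\lambda^{ij}}{D_b}F_\psi,\qquad\lambda=0,2 .
\end{equation}
We include the flux and phase-space factor $1/(16\pi\hat s^2)$, the initial
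average $1/256$, the color sum $d^{abc}d^{abc}=40/3$, a factor 2 for the
reversed helicities, and the normalization $1/(18\times24)$ of the matrix
elements. This gives
\begin{equation}
\label{master}
\frac{d\hat\sigma}{d\hat t}=K\Os{\psi}\Os{\Upsilon}
\sum_{\lambda,i,j}\|\mathcal T_\lambda^{ij}\|^2 .
\end{equation}
Equations~(\ref{new})--(\ref{HX}) follow on using, for the transverse
components, $\nu\cdot\nu^*=2-\tau$ and $\nu\cdot\nu=-\tau$, together with
$r_cC_b+r_bC_c=r_cr_b$.\footnote{As a check, the $H_c$ term agrees with
Eq.~(5.5) of Ref.~\cite{Li} for a singlet of mass 5 and an octet of mass 9
at $p=12$ and $\tau=0$, $3/4$, and $1$. It also agrees at threshold for
equal masses.}

We now prove that the exchange term cannot be dropped. Consider full QCD
in $4-2\epsilon$ dimensions, with the mesons replaced by free
$c\bar c_1({}^3S_1)$ and $b\bar b_1({}^3S_1)$ pairs. The quark momenta are
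$P_Q/2\pm q_Q$, with $v_Q=|\bm q_Q|/m_Q$ in the pair rest frame. We average
the amplitude over the directions of $\bm q_c$ and $\bm q_b$ and expand in
$v_c^2$ and $v_b^2$. Each heavy line needs three gluons, so the lowest
order is $g^6$, with all six vertices on the heavy lines. The lines are
joined either by two gluons, giving a one-loop amplitude, or by one gluon,
giving a tree amplitude with two outgoing gluons. No counterterms or PDF
subtractions enter at this order. There are no collinear divergences, since
every gluon attaches only to massive lines.

A soft gluon of momentum $k$ attached to the external legs of a pair couples
to the current
\begin{align}
J_Q^\mu(k)&=\frac{(P_Q/2+q_Q)^\mu}{(P_Q/2+q_Q)\cdot k}
-(q_Q\to-q_Q)\nonumber\\
&=\frac{2q_Q^i}{m_Q}\,j_{Qi}^\mu(k)+O(v_Q^3),\nonumber\\
j_{Qi}^\mu(k)&=\ell_{Qi}^{\,\nu}\frac{\partial}{\partial u_Q^\nu}
\frac{u_Q^\mu}{u_Q\cdot k}.
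\label{J}
\end{align}
Here $u_Q=P_Q/M_Q$, and $\ell_{Qi}$ are the three spatial unit vectors of
the rest frame.

The one-loop amplitude diverges only when an exchanged gluon is soft, and
the divergence is a simple pole. Its residue vanishes if $q_c=0$ or
$q_b=0$, so after averaging it begins at order $v_c^2v_b^2$. The square of
this amplitude thus has no double pole at that order.

In the tree amplitude the exchanged gluon is never on shell. It has
invariant mass at least $M_c$ if both outgoing gluons leave the same line,
and it is spacelike otherwise. The only singularities come from soft
emission off the external legs. The amplitude multiplied by the two gluon
energies is therefore bounded, and its value when both energies vanish
fixes the double pole. If one soft gluon leaves each pair, this value is of
order $v_c^2v_b^2$ after averaging. To contribute to the cross section at
that order it would have to multiply the amplitude of order $v^0$, whose
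soft limit vanishes by Eq.~(\ref{J}).

It remains to consider both soft gluons leaving the same pair. Only the
symmetric part $d^{ab_1b_2}/4$ of the color trace survives the average, so
the eikonal diagrams add as in QED to the product $J_QJ_Q$. This product is
already of order $v_Q^2$, and the hard amplitude can be evaluated at
$q_c=q_b=0$. The double-soft amplitude is then Eq.~(\ref{T}) with
\begin{equation}
\label{Fpert}
F_H^a=\frac{g^2v_Q^2}{9}\,d^{ab_1b_2}\sum_i
\big(\varepsilon_1^*\cdot j_{Qi}\big)\big(\varepsilon_2^*\cdot j_{Qi}\big),
\end{equation}
where $b_{1,2}$ and $\varepsilon_{1,2}$ are the colors and polarizations
of the soft gluons, and each current is evaluated at the momentum of its
gluon. The factor $1/9$ is the product of $1/12$, from the color trace
divided by that of the singlet operator, and $4/3$, from the angular
average. Equation~(\ref{Fpert}) is also the lowest-order soft limit of the
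matrix element (\ref{F}).

The two gluon integrals factorize. Each of them follows by differentiating
\begin{equation}
\int\frac{d\Omega}{4\pi}
\frac{\omega^2\,u_c\cdot u_b}{(u_c\cdot k)(u_b\cdot k)}
=\gamma\coth\gamma\equiv G
\end{equation}
with respect to $u_c$ and $u_b$. The result is
\begin{equation}
-g^2\!\int\!\frac{d^3k}{(2\pi)^32\omega}\,j_{ci}\cdot j_{bj}
=\frac{\alpha_sL}{\pi}\,{\rm diag}(I_T,I_T,I_L)_{ij},
\end{equation}
where $L=\int_0 d\omega/\omega\to-1/(2\epsilon)$ and
\begin{align}
I_T&=\frac{dG}{dw}=\frac{\sinh\gamma\cosh\gamma-\gamma}{\sinh^3\gamma},
\nonumber\\
I_L&=\frac{d^2G}{d\gamma^2}=\frac{2(\gamma\coth\gamma-1)}{\sinh^2\gamma}.
\end{align}
This one-gluon integral is equivalent to the one in Ref.~\cite{HKW}.
Including the factor $1/2$ for identical gluons, we obtain
\begin{align}
(F_\psi,F_\Upsilon)&=\frac{80}{729}\Big(\frac{\alpha_sL}{\pi}\Big)^2
v_c^2v_b^2\,\rho(\gamma),\nonumber\\
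\rho(\gamma)&=\tfrac34\,(2I_T^2+I_L^2).
\label{rho}
\end{align}
The function $\rho$ is positive, equals 1 at $\gamma=0$, and falls as
$3/(2w^2)$ at large $\gamma$. The norms $\|F_H\|^2$ are given by the same
expression with $\rho=1$ and $v_c^2v_b^2\to v_Q^4$. They are the familiar
soft divergences of relative order $v^4$ \cite{BKL}, which $\Oo{H}$
absorbs. The cross term gives the full double pole of order
$\alpha_s^6v_c^2v_b^2$:
\begin{equation}
\label{pole}
\frac{d\hat\sigma}{d\hat t}\bigg|_{1/\epsilon^2}
=\frac{40\,\alpha_s^2v_c^2v_b^2}{729\,\pi^2\epsilon^2}\,
\rho(\gamma)\,\frac{KH_X}{D_cD_b}\,\Os{\psi}\Os{\Upsilon}.
\end{equation}

No choice of finite coefficients in Eq.~(\ref{old}) reproduces this pole.
The coefficients begin at order $\alpha_s^4$, and one-loop NRQCD matrix
elements have only simple poles. A double pole at order $\alpha_s^6$ must
therefore be a linear combination of the tree-level coefficients, with
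weights that do not depend on $\hat s$ or $\hat t$. Such a combination is an
algebraic function of $\hat s$ and $\hat t$. Equation~(\ref{pole}) is not
algebraic. Its factor $H_X/(D_cD_b)$ is algebraic and nonzero, while $\rho$
is a quadratic polynomial in $\gamma=\ln(w+\sqrt{w^2-1})$ with algebraic
coefficients, the leading one being $3(1+2w^2)/[2(w^2-1)^3]$. On the other
hand, by Eq.~(\ref{rho}), the second line of Eq.~(\ref{new}) has exactly the
pole (\ref{pole}) and absorbs it. This completes the proof.

Table~\ref{tab} shows the size of the effect. We write the cross section
(\ref{new}) as its first line times $1+\xi\mathcal R$. At fixed transverse
momentum $p_T$ and rapidity difference $\Delta y$, the ratio $\mathcal R$
does not depend on the PDFs or on $\alpha_s$. We use the inputs of
Ref.~\cite{KYL}: $M_c=3$\,GeV, $M_b=9.4$\,GeV, and, in units of GeV$^3$,
$\Os{\psi}=1.32$, $\Os{\Upsilon}=9.21$, $\Oo{\psi}=3.9\times10^{-3}$, and
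$\Oo{\Upsilon}=0.15$. We find $\mathcal R\simeq0.8$ at each point. The
nonperturbative value of $\xi$ is unknown. The leading double logarithms
(\ref{rho}) give $\xi=\rho$, which should be regarded only as an estimate.
It suggests constructive interference of 60\% at $\Delta y=0$ and
$p_T=1.5$\,GeV, where the spectrum of Ref.~\cite{KYL} peaks. The estimate
falls quickly with the relative boost, and so it does not affect the
double-fragmentation region at large $p_T$.

\begin{table}[t]
\caption{\label{tab}The relative size $\mathcal R$ of the exchange term at
$\xi=1$, from Eqs.~(\ref{new})--(\ref{HX}), and its double-logarithmic
estimate $\rho\mathcal R$.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$p_T$ (GeV)&$\Delta y$&$\gamma$&$\mathcal R$&$\rho$&$\rho\mathcal R$\\
\hline
1.5&0&0.64&0.79&0.77&0.61\\
1.5&1&1.21&0.82&0.40&0.33\\
3&0&1.20&0.85&0.41&0.35\\
5&0&1.79&0.82&0.16&0.13
\end{tabular}
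\end{ruledtabular}
\end{table}

Since $\xi$ is an unknown function of the kinematics, a fit to the
unpolarized spectrum cannot determine the octet matrix elements without a
model for it. The decay muons remove this difficulty. Let
$\hat{\bm n}$ be the $\mu^+$ direction in the rest frame of a meson with
spin density matrix $\varrho_{ik}$. For massless muons the decay
distribution is $(3/8\pi)\varrho_{ik}(\delta_{ik}-\hat n_i\hat n_k)$, so the
average of $2\delta_{ik}-5\hat n_i\hat n_k$ is the symmetric part of
$\varrho_{ik}$. This is the standard method of angular moments \cite{MK}.
We denote the polar and azimuthal angles of the two $\mu^+$ by
$(\vartheta_Q,\varphi_Q)$, measured with respect to the common axes defined
above, and introduce the weights
\begin{align}
W_1&=5\,(2-5\cos^2\vartheta_c)\sin^2\vartheta_b\cos2\varphi_b,\nonumber\\
W_2&=5\,(2-5\cos^2\vartheta_b)\sin^2\vartheta_c\cos2\varphi_c,\nonumber\\
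W_3&=25\sin^2\vartheta_c\sin^2\vartheta_b\cos2(\varphi_c+\varphi_b).
\end{align}
Let $Q_k$ be $d\hat\sigma/d\hat t$ weighted with $W_k$.

The weight $W_1$ selects $\|\mathcal T^{zy}\|^2-\|\mathcal T^{zx}\|^2$, and
$W_2$ selects $\|\mathcal T^{yz}\|^2-\|\mathcal T^{xz}\|^2$. The weight
$W_3$ selects $4\,{\rm Re}\,(\mathcal T^{--},\mathcal T^{++})$, where $\pm$
denotes contraction with $(\hat{\bm x}\pm i\hat{\bm y})/\sqrt2$. Neither
$A_0$ nor the $\delta^{ij}$ term of Eq.~(\ref{A2}) contributes to these
components. With $\alpha=r_cF_\Upsilon/D_c$ and $\beta=r_bF_\psi/D_b$, we
have
\begin{align}
\mathcal T_2^{zj}&=-s_\theta\nu^j(\kappa\alpha+\beta),\nonumber\\
\mathcal T_2^{iz}&=-s_\theta\nu^i(\alpha+\kappa\beta),\nonumber\\
\mathcal T_2^{\pm\pm}&=\tfrac12(c_\theta\mp1)^2(C_b\alpha+C_c\beta).
\end{align}
Hence, with $\mathcal N=K\tau^2\Os{\psi}\Os{\Upsilon}$,
\begin{gather}
Q_1=\mathcal N\|\kappa\alpha+\beta\|^2,\qquad
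Q_2=\mathcal N\|\alpha+\kappa\beta\|^2,\nonumber\\
Q_3=\mathcal N\|C_b\alpha+C_c\beta\|^2 .
\label{Q}
\end{gather}
These are three linear equations for $\|\alpha\|^2$, $\|\beta\|^2$, and
${\rm Re}\,(\alpha,\beta)$. The exchange term cancels in the combinations
\begin{align}
Q_1-Q_2&=\mathcal N\eta^2\big(\|\alpha\|^2-\|\beta\|^2\big),\nonumber\\
\kappa Q_3-C_cC_bQ_2&=\mathcal N\eta S_b
\big(\kappa C_c\|\beta\|^2-C_b\|\alpha\|^2\big),
\end{align}
where we have used $C_c-\kappa C_b=\eta S_b$. Solving with the help of
$\kappa C_c-C_b=\eta S_c$, we arrive at
\begin{align}
\Os{\psi}\Oo{\Upsilon}&=\frac{D_c^2}{r_c^2}\,
\frac{\kappa\eta Q_3+C_c(\kappa S_bQ_1-S_cQ_2)}{K\tau^2\eta^3S_cS_b},
\nonumber\\
\Oo{\psi}\Os{\Upsilon}&=\frac{D_b^2}{r_b^2}\,
\frac{\kappa\eta Q_3+C_b(S_bQ_1-\kappa S_cQ_2)}{K\tau^2\eta^3S_cS_b}.
\label{inv}
\end{align}

Equations~(\ref{inv}) hold at every point with $p_T>0$, because
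$M_c\ne M_b$ ensures $\eta\ne0$. They require no assumption about the size,
sign, or kinematic dependence of $\xi$. The singlet matrix elements are
known from the leptonic widths, so each line gives one octet matrix element.
The hadronic moments, differential in $p_T^2$ and the two rapidities, are
$x_1f_{g/p}(x_1)\,x_2f_{g/p}(x_2)\,Q_k$. The ratio of the two lines is
therefore independent of the PDFs and of $\alpha_s$. Any one of
Eqs.~(\ref{Q}) then measures $\xi$. The constancy of the right sides of
Eqs.~(\ref{inv}) over phase space provides a test of the color-octet
mechanism.

Several effects lie outside this calculation. Each $W_k$ averages to zero
when the two mesons are produced independently and without polarization, so
in that case DPS drops out for any value of its effective cross section.
Because DPS is large, any residual single-meson polarization must still be
measured and its effect subtracted. The singlet and electroweak terms of
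Ref.~\cite{SZ}, feeddown, and higher orders in $\alpha_s$ also contribute
to the moments. So do the double-octet channels, which are suppressed by
powers of $v$ but become dominant at large $p_T$ \cite{KYL}. The inversion
(\ref{inv}) loses precision near threshold, where $\eta$ is small, and it
will need far more events than the present sample \cite{LHCb}. Finally, we
have not analyzed the simple poles at order $\alpha_s^6v_c^2v_b^2$, which
cannot cancel Eq.~(\ref{pole}), and we do not claim an all-order proof of
factorization.

To summarize, the leading-order cross section for
$pp\to J/\psi+\Upsilon+X$ contains an interference between the two mixed
singlet--octet channels that is absent from the existing predictions. We have
obtained its coefficient in closed form and have shown that infrared
finiteness requires it. It may change these channels substantially at low
$p_T$, where they dominate the octet rate. Three angular moments of the
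muons eliminate the new term and, at this order, determine
$\langle O_8^{J/\psi}({}^3S_1)\rangle$ and
$\langle O_8^{\Upsilon}({}^3S_1)\rangle$ individually.

\end{document}
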